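# Quasi-isometry and higher finiteness properties of monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gray and Kambites proved that finite presentability is a quasi-isometry invariant of finitely generated left cancellative monoids. We extend this to all dimensions: finite derivation type and the left and two-sided properties $F_n$ and $FP_n$ are invariants, and they pass to a weak form of quasi-retract. For finite presentability and the word problem, we remove the cancellation hypothesis from one monoid and weaken it on the other. Examples show that the hypothesis cannot be removed from both monoids, and that it cannot be removed from the first in dimension three. They also show that right-$FP_n$ and cohomological dimension are not invariants.

## 1. Introduction

A monoid $M$ with a finite generating set $A$ carries the directed distance
$$d(x,y)=\min\{|W| : W\in A^*,\ xW=y\}\in\mathbb N\cup\{\infty\}.$$
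Quasi-isometries refer to this distance, as in [GK1, GK2]. Cayley graphs are directed and unlabelled, and are right Cayley graphs unless stated otherwise.

### Known results

For groups, Alonso proved that the Dehn function is a quasi-isometry invariant [Al1], and that $F_n$ and $FP_n$ pass to quasi-retracts [Al2]. Cohomological dimension is an invariant among groups for which it is finite [Ge, Sa].

For monoids, Gray and Kambites proved that finite presentability, and finite presentability with solvable word problem, are quasi-isometry invariants within each of two classes:

- left cancellative monoids [GK1, Theorems A and B];
- monoids with finitely many left and right ideals [GK2, Theorems 4 and 5].

For the regular monoids in the second class, finite derivation type (FDT) is also an invariant [GK2, Theorem 6]. For general monoids, neither finite presentability [APR] nor FDT [GMP] is even an isometry invariant. The same is true of solvability of the word problem, by infinitely presented examples in [GK1]. I know of no earlier invariance theorem for left cancellative monoids above dimension two.

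### New results

A map $f$ is *$L$-Lipschitz* if $d(fx,fy)\le L\,d(x,y)$ for all $x,y$. Call $M$ a **directed retract** of $N$ if there are Lipschitz maps $f:M\to N$ and $g:N\to M$ and a constant $C$ such that
$$d(gf(x),x)\le C\qquad(x\in M).$$
Quasi-isometric monoids are directed retracts of one another. Indeed, quasi-isometries have quasi-inverses [GK1], and they are Lipschitz because nonzero distances are at least $1$.

A quasi-retraction would also require a bound on $d(x,gf(x))$. Our condition is strictly weaker. For example, $\langle 2,3\rangle\subset(\mathbb N,+)$ is a directed retract of $\mathbb N$, via the inclusion and $g(x)=\max(0,2\lfloor x/2\rfloor-2)$. It is not a quasi-retract, since its divisibility order is not total.

Call $M$ **almost left cancellative** if there is a finite set $Q\subseteq M$ such that every $x\in M$ has a factorization $x=cq$, with $q\in Q$, for which
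$$xu=xv\ \Longrightarrow\ qu=qv\qquad(u,v\in M).$$
This class contains the left cancellative monoids: take $Q=\{1\}$. It contains the monoids with finitely many left ideals: take one generator of each principal left ideal. It is also closed under finite direct products.

**Theorem 1.** *Let $N$ be any finitely presented monoid. Let $M$ be a finitely generated, almost left cancellative directed retract of $N$. Then $M$ is finitely presented, and its word problem is Turing reducible to that of $N$. If $M$ is left cancellative, the Dehn functions satisfy $\delta_M(n)\le a\,\delta_N(an)+an$ for some constant $a$.*

Thus finite presentability is a quasi-isometry invariant of finitely generated almost left cancellative monoids. For the finitely presented ones, so is the Turing degree of the word problem. This contains Theorems A and B of [GK1] and Theorems 4 and 5 of [GK2].

**Theorem 2.** *Let $M$ and $N$ be finitely generated left cancellative monoids, with $M$ a directed retract of $N$. Let $0\le n\le\infty$ and let $k$ be a commutative ring. Each of the following properties passes from $N$ to $M$:*

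1. *finite derivation type;*
2. *left-$F_n$, and bi-$F_n$;*
3. *left-$FP_n$ over $k$, and bi-$FP_n$ over $k$;*
4. *finite homological type (FHT).*

*In particular, all of these are quasi-isometry invariants of finitely generated left cancellative monoids.*

Parts 2 and 3 follow from a geometric characterization of these properties, Theorem 5.1. Our last theorem rules out four natural strengthenings.

**Theorem 3.**

- **(a)** *There are quasi-isometric finitely presented monoids, one cancellative with solvable word problem and the other with unsolvable word problem. There is also a finitely generated monoid that is quasi-isometric to a free monoid and is not recursively presented.*
- **(b)** *There is a finitely presented left cancellative monoid that is not left-$FP_3$ but is quasi-isometric to a monoid with a finite complete rewriting system.*
- **(c)** *There are finitely generated left cancellative monoids with isomorphic Cayley graphs, one of type right-$F_\infty$ and the other not of type right-$FP_2$.*
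- **(d)** *There are cancellative one-relator monoids with isomorphic Cayley graphs whose cohomological dimensions, on either side, are $1$ and $2$.*

By (a), the hypothesis on $M$ in Theorem 1 cannot be dropped. By (b), the hypothesis on $N$ in Theorem 2 cannot be dropped. To see this, recall that a finite complete rewriting system gives every property in Theorem 2 [SOK, GS]. On the other hand, each of those properties, with $n\ge3$ and $k=\mathbb Z$, implies left-$FP_3$ (for FDT see [CO]).

## 2. Transporting words

In Sections 2–5, $M$ is a directed retract of $N$ via $L$-Lipschitz maps $f,g$ and a constant $C$, where $L\ge1$ and $C$ are integers. Put $h=gf$. Let $A$ and $B$ be finite generating sets of $M$ and $N$.

For $x\in M$ and $a\in A$, choose a word $F(x,a)\in B^*$ of length at most $L$ with $f(x)F(x,a)=f(xa)$. Extend this to words by
$$F(x,\varepsilon)=\varepsilon,\qquad F(x,XY)=F(x,X)\,F(xX,Y).$$
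Then $f(x)F(x,X)=f(xX)$. Define $G$ from $g$ in the same way, and set
$$H(x,X)=G(f(x),F(x,X)).$$
The map $H$ obeys the same product rule. It satisfies $h(x)H(x,X)=h(xX)$ and $|H(x,X)|\le L^2|X|$.

Finally, choose words $\sigma_x\in A^*$ of length at most $C$ with $h(x)\sigma_x=x$. In $M$ we have
$$h(x)\,\sigma_x\,a=xa=h(x)\,H(x,a)\,\sigma_{xa}.\tag{1}$$

## 3. Proof of Theorem 1

An *$r$-move* replaces a word $XUY\in A^*$ by $XVY$, where $|U|,|V|\le r$ and $XU=XV$ in $M$. We do not require that $U=V$ in $M$.

The next lemma adapts the ladder argument of [GK1]. It needs no cancellation because it uses only paths starting at the identity.

**Lemma 3.1.** *Suppose that $N$ is finitely presented. There are constants $r$ and $b$ such that any two words of total length at most $n$ that are equal in $M$ are connected by at most*
$$m(n)=n+2+\delta_N(Ln+b)$$
*$r$-moves.*

*Proof.* Choose words $\kappa\in B^*$ and $\tau\in A^*$ representing $f(1)$ and $g(1)$. For $W\in B^*$, the word $\Psi(W)=\tau G(1,W)$ represents $g(W)$. Put $\pi=\Psi(\kappa)$, which represents $h(1)$. Choose $r$ to be at least $L^2+C$, at least $|\pi\sigma_1|$, and at least $L$ times the length of each side of each defining relation of $N$.

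Let $U=V$ be a defining relation of $N$. Then
$$\Psi(XUY)=\Psi(X)\,G(X,U)\,G(XU,Y),$$
and similarly for $V$. Since $XU=XV$ in $N$, the last factors are the same word, and the prefixes preceding them both represent $g(XU)$. So $\Psi$ turns an application of a relation into an $r$-move.

Let $W_1,W_2\in A^*$ represent $x$, with $|W_1|+|W_2|\le n$. Both words $\kappa F(1,W_i)$ represent $f(x)$, and $\Psi(\kappa F(1,W_i))=\pi H(1,W_i)$. Hence the two words $\pi H(1,W_i)\sigma_x$ are connected by at most $\delta_N(Ln+2|\kappa|)$ moves.

It remains to connect a word $W=a_1\cdots a_l$ representing $x$ to $\pi H(1,W)\sigma_x$ in $l+1$ moves. Since $\pi\sigma_1=1$ in $M$, one move takes $W$ to $\pi\sigma_1W$. By (1), consecutive words in the sequence
$$\pi\,H(1,a_1\cdots a_j)\,\sigma_{a_1\cdots a_j}\,a_{j+1}\cdots a_l\qquad(0\le j\le l)$$
differ by an $r$-move. ∎

If $M$ is left cancellative, an $r$-move is one application of a valid relation $U=V$ with $|U|,|V|\le r$. These finitely many relations therefore present $M$, and $\delta_M(n)\le m(n)$. This proves the last assertion of Theorem 1.

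Now let $M$ be almost left cancellative. We may assume that $1\in Q$. Write $x\approx y$ if $xu=xv\Leftrightarrow yu=yv$ for all $u,v\in M$. This equivalence relation is preserved by right multiplication. By hypothesis, each $x$ equals $cq$ for some $q\in Q$ with $q\approx x$.

Choose a word $\hat x$ for each $x\in M$, with $\hat 1=\varepsilon$. Consider the following finite set of relations, all valid in $M$.

- **(i)** For each $q\in Q$ and $a\in A$, one relation $\hat q\,a=\hat c\,\hat q'$, where $q'\in Q$, $qa=cq'$ and $q'\approx qa$.
- **(ii)** All valid relations $\hat qU=\hat qV$ with $q\in Q$ and $|U|,|V|\le r$.

Working from left to right, $|X|$ applications of (i) turn any word $X$ into a word $Z\hat q$ with $q\approx X$. If $XU=XV$ in $M$, it follows that $qU=qV$. So an $r$-move can be performed as
$$XUY\ \to^*\ Z\hat qUY\ \to\ Z\hat qVY\ \to^*\ XVY,$$
using $2|X|+1$ applications of (i) and (ii).

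By Lemma 3.1, these relations present $M$. The words in the lemma have length at most $n+rm(n)$, so
$$\delta_M(n)\le m(n)\bigl(2n+2rm(n)+1\bigr).$$
An oracle for the word problem of $N$ computes $\delta_N$, by breadth-first search for a shortest derivation between each pair of equal words. It therefore computes an upper bound for $\delta_M$. A bounded search then decides equality in $M$. ∎

## 4. Finite derivation type

The *derivation graph* of a finite presentation has the words as vertices. For each relation $\rho=(U,V)$ and all words $X,Y$, it has an edge $X\cdot\rho\cdot Y$ from $XUY$ to $XVY$. Paths may traverse edges in either direction, and we compose paths from left to right. Words act on paths on both sides.

The *Squier complex* is obtained by attaching squares that impose the *interchange law*
$$(P\cdot V)(U'\cdot P')\simeq(U\cdot P')(P\cdot V')$$
for paths $P:U\to U'$ and $P':V\to V'$. The monoid has FDT if all components become simply connected after filling the two-sided translates of finitely many loops. This does not depend on the finite presentation [SOK].

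Call a loop *$\ell$-small* if all its vertices have length at most $\ell$. Let $D_\ell$ be the Squier complex with all translates of $\ell$-small loops filled. The words of length at most $\ell$ span a finite graph, so FDT holds if and only if some $D_\ell$ has simply connected components.

The following proof extends the change-of-presentation argument of [SOK] to substitutions that depend on a position in the Cayley graph.

*Proof of Theorem 2(1).* By Theorem 1, $M$ is finitely presented. Fix finite presentations on $A$ and $B$, and choose $\ell$ so that $D_\ell(N)$ has simply connected components. In both derivation graphs, fix a *chosen path* between each ordered pair of words that represent the same element.

**Step 1: transporting paths.** Let $\rho=(U,V)$ be a relation of $M$ and let $x\in M$. Cancelling $f(x)$ gives $F(x,U)=F(x,V)$ in $N$. Let $F(x,\rho)$ be the chosen path between these words. Only finitely many paths arise in this way. Put
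$$F(x,X\cdot\rho\cdot Y)=F(x,X)\cdot F(xX,\rho)\cdot F(xXU,Y),$$
and extend to paths. Do the same for $G$, and put $H(x,P)=G(f(x),F(x,P))$. Each of $F$, $G$ and $H$ satisfies the rule
$$F(x,X\cdot P\cdot Y)=F(x,X)\cdot F(xX,P)\cdot F(xXU,Y)\tag{2}$$
for every path $P$ starting at $U$. Only finitely many paths $H(x,\rho)$ occur.

By (2), $G(y,-)$ sends the boundary of an interchange square to an instance of the interchange law. It also sends translates of $\ell$-small loops to translates of $\ell'$-small loops, for some $\ell'$ independent of $y$. It therefore extends to a continuous map $D_\ell(N)\to D_{\ell'}(M)$. For a loop $P$, the loop $F(x,P)$ is null-homotopic in $D_\ell(N)$. Hence
$$H(x,P)\text{ is null-homotopic in }D_{\ell'}(M)\text{ for every loop }P.\tag{3}$$

**Step 2: comparing $H$ with the identity.** Cancel $h(x)$ in (1), and let $\Lambda(x,a)$ be the chosen path from $\sigma_xa$ to $H(x,a)\sigma_{xa}$. Extend to words by letting $\Lambda(x,\varepsilon)$ be the empty path and setting
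$$\Lambda(x,XY)=(\Lambda(x,X)\cdot Y)\,(H(x,X)\cdot\Lambda(xX,Y)).$$
Thus $\Lambda(x,U)$ runs from $\sigma_xU$ to $H(x,U)\sigma_{xU}$. We claim that, after enlarging $\ell'$,
$$(\sigma_x\cdot P)\,\Lambda(x,V)\simeq\Lambda(x,U)\,(H(x,P)\cdot\sigma_{xU})\tag{4}$$
in $D_{\ell'}(M)$, for every $x\in M$ and every path $P:U\to V$.

When $P$ is a defining relation, only finitely many pairs of paths occur in (4). Enlarge $\ell'$ so that each such pair forms an $\ell'$-small loop. The paths satisfying (4) for all $x$ are closed under composition and inversion. It remains to show that they are closed under both translations.

For $X\cdot P$, write $x'=xX$ and $\bar X=H(x,X)$. The interchange law, followed by (4) at $x'$, gives
$$\begin{aligned}
&(\sigma_xX\cdot P)\,(\Lambda(x,X)\cdot V)\,(\bar X\cdot\Lambda(x',V))\\
&\quad\simeq(\Lambda(x,X)\cdot U)\,(\bar X\sigma_{x'}\cdot P)\,(\bar X\cdot\Lambda(x',V))\\
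&\quad\simeq(\Lambda(x,X)\cdot U)\,(\bar X\cdot\Lambda(x',U))\,(\bar X\cdot H(x',P)\cdot\sigma_{x'U}).
\end{aligned}$$
This is (4) for $X\cdot P$.

For $P\cdot Y$, write $y=xU=xV$. Then (4), followed by the interchange law, gives
$$\begin{aligned}
&(\sigma_x\cdot P\cdot Y)\,(\Lambda(x,V)\cdot Y)\,(H(x,V)\cdot\Lambda(y,Y))\\
&\quad\simeq(\Lambda(x,U)\cdot Y)\,(H(x,P)\cdot\sigma_yY)\,(H(x,V)\cdot\Lambda(y,Y))\\
&\quad\simeq(\Lambda(x,U)\cdot Y)\,(H(x,U)\cdot\Lambda(y,Y))\,(H(x,P)\cdot H(y,Y)\sigma_{yY}).
\end{aligned}$$
This is (4) for $P\cdot Y$, and the claim follows.

**Step 3: conclusion.** Let $P$ be a loop. By (3) and (4), $\sigma_1\cdot P$ is null-homotopic. So is $\pi\sigma_1\cdot P$, where $\pi$ represents $h(1)$. There is a path from $\pi\sigma_1$ to the empty word. The interchange law for this path and $P$ shows that $P$ is freely homotopic to $\pi\sigma_1\cdot P$. So $P$ is null-homotopic in $D_{\ell'}(M)$, and $M$ has FDT. ∎

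## 5. Finiteness properties in all dimensions

Let $M$ be finitely generated and left cancellative. Write $x\le y$ if $y\in xM$. We treat two cases together. Each involves a monoid $\Gamma$, a $\Gamma$-set $\Omega$, and subsets $M_\omega\subseteq M$ for $\omega\in\Omega$.

- **Left case.** Here $\Gamma=M$, the set $\Omega$ is a point, and $M_\omega=M$.
- **Two-sided case.** Here $\Gamma=M\times M^{\rm op}$ acts on $\Omega=M$ by two-sided multiplication, and $M_\omega=\{x:x\le\omega\}$.

A *model* is a CW complex $X$ built from free $\Gamma$-cells $\Gamma\times B^p$, with an equivariant map to $\Omega$ whose fibres $X(\omega)$ are contractible. The monoid is *left-$F_n$*, respectively *bi-$F_n$*, if some model has finitely many $\Gamma$-cells in each dimension at most $n$ [GS]. The definition in [GS] allows projective cells, but these are free here because $\Gamma$ has no idempotent other than $1$.

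The monoid is *left-$FP_n$*, respectively *bi-$FP_n$*, over $k$ if the $k\Gamma$-module $k\Omega$ has a projective resolution that is finitely generated in each degree at most $n$.

Let $E(\omega)$ be the realization of the nerve of the preorder $M_\omega$. Its simplices are the sequences $x_0\le\dots\le x_p$ in $M_\omega$. The **directed Rips complex** $E_r(\omega)\subseteq E(\omega)$ consists of the simplices satisfying
$$d(x_i,x_j)\le r\qquad\text{for all }i<j.$$
The following is an analogue of Brown's criterion [Br], in the form used by Alonso [Al2].

**Theorem 5.1.** *Let $n<\infty$. In either case:*

1. *$M$ has the corresponding property $F_n$ if and only if for every $r$ there is $s\ge r$ such that, for all $\omega$ and all $0\le i<n$, every map $S^i\to E_r(\omega)$ is null-homotopic in $E_s(\omega)$.*
2. *$M$ has the corresponding property $FP_n$ over $k$ if and only if for every $r$ there is $s\ge r$ such that, for all $\omega$ and all $0\le i<n$, the map $\tilde H_i(E_r(\omega);k)\to\tilde H_i(E_s(\omega);k)$ is zero.*

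*The properties for $n=\infty$ hold if and only if these conditions hold for every finite $n$.*

*Proof.* Put $E=\bigsqcup_\omega E(\omega)$ and $E_r=\bigsqcup_\omega E_r(\omega)$. Each $E(\omega)$ is contractible, since $1$ is an initial object of $M_\omega$. In the left case, $\Gamma$ acts by left multiplication. In the two-sided case it acts by
$$(m,m')\cdot(x_0,\dots,x_p;\omega)=(mx_0,\dots,mx_p;\,m\omega m').$$

By left cancellation, the action preserves nondegenerate simplices, and these form a free $\Gamma$-set. A basis consists of those with $x_0=1$ and, in the two-sided case, $\omega=x_p$. So $E$ is a model, with one $\Gamma$-cell of dimension zero.

Left cancellation also gives $d(mx,my)=d(x,y)$. Therefore $E_r$ is a union of $\Gamma$-cells, with finitely many in each dimension. Every compact subset of $E$ lies in some $E_r$. Hence so does any equivariant image of a complex with finitely many $\Gamma$-cells.

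*Part 1.* For any model $X$ there are equivariant cellular maps $\alpha:E\to X$ and $\beta:X\to E$ over $\Omega$, and equivariant cellular homotopies $\beta\alpha\simeq\mathrm{id}$ and $\alpha\beta\simeq\mathrm{id}$. They are constructed one free cell at a time, using contractibility of the fibres.

Suppose that $X^{(n)}$ has finitely many $\Gamma$-cells. Given $r$, choose $s\ge r$ so that $E_s$ contains $\beta(X^{(n)})$ and the image of $E_r^{(n-1)}\times[0,1]$ under the first homotopy. A map $\phi:S^i\to E_r(\omega)$ with $i<n$ can be deformed into $E_r^{(n-1)}$. Then $\alpha\phi$ contracts in $X^{(n)}$, so $\phi\simeq\beta\alpha\phi$ contracts in $E_s(\omega)$.

For the converse we use induction on $n$, starting with the model $E$ when $n=0$. Let $X$ be a model for which $Y=X^{(n-1)}$ has finitely many $\Gamma$-cells. Choose $r$ with $\beta(Y)\subseteq E_r$, and take $s$ as in the condition. Add to $Y$ finitely many $n$-dimensional $\Gamma$-cells of $X$, so that the result $Y'$ contains $\alpha(E_s^{(n)})$ and the image of $Y\times[0,1]$ under the second homotopy.

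A map $\phi:S^{n-1}\to Y(\omega)$ is homotopic in $Y'$ to $\alpha\beta\phi$. Since $\beta\phi$ contracts in $E_s^{(n)}$, the map $\phi$ contracts in $Y'$. Spheres of lower dimension already contract in $Y(\omega)$. Thus all fibres of $Y'$ are $(n-1)$-connected. Attach free $\Gamma$-cells of dimensions greater than $n$ to kill the remaining homotopy groups. The result is a model with $n$-skeleton $Y'$.

*Part 2.* The cellular chain complex $C_*(E;k)$ is a free resolution of $k\Omega$. For any projective resolution $P_*$ there are chain maps $\alpha:C_*(E)\to P_*$ and $\beta:P_*\to C_*(E)$ over the identity, and homotopies
$$\beta\alpha-1=\partial D+D\partial,\qquad\alpha\beta-1=\partial D'+D'\partial.$$
In degree zero, a cycle will mean an element of the kernel of the augmentation to $k\Omega$.

Suppose that $P_i$ is finitely generated for $i\le n$. Given $r$, choose $s\ge r$ so that $C_*(E_s)$ contains $\beta(P_i)$ for $i\le n$ and $D(C_i(E_r))$ for $i<n$. If $z\in C_i(E_r)$ is a cycle with $i<n$, write $\alpha z=\partial b$. Then $z=\partial(\beta b-Dz)$ is a boundary in $E_s$.

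Conversely, assume inductively that $P_i$ is finitely generated for $i<n$. The induction starts with $C_*(E)$. Choose $r$ with $\beta(P_{n-1})\subseteq C_{n-1}(E_r)$, and take $s$ as in the condition. For a cycle $z\in P_{n-1}$, write $\beta z=\partial c$ with $c\in C_n(E_s)$. Then $z=\partial(\alpha c-D'z)$. So the module of cycles in $P_{n-1}$ equals
$$\partial\bigl(\alpha C_n(E_s)+D'P_{n-1}\bigr),$$
which is finitely generated. We may therefore continue the resolution with $P_n$ finitely generated.

Neither induction changes the lower-dimensional part already constructed. This gives the assertions for $n=\infty$. ∎

*Proof of Theorem 2(2)–(4).* Lipschitz maps preserve $\le$. In the two-sided case put $\omega'=f(\omega)$, and in the left case let $\omega'$ be the unique point. Then $f(M_\omega)\subseteq N_{\omega'}$. Also $g(N_{\omega'})\subseteq M_\omega$, because in the two-sided case $y\le f(\omega)$ implies $g(y)\le h(\omega)\le\omega$.

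It suffices to treat finite $n$. Given $r$, let $s\ge Lr$ be supplied by Theorem 5.1 for $N$ at scale $Lr$. Put $t=\max(Ls,r+C)$. The composite
$$E^M_r(\omega)\xrightarrow{\ f\ }E^N_{Lr}(\omega')\hookrightarrow E^N_s(\omega')\xrightarrow{\ g\ }E^M_t(\omega)$$
kills spheres, respectively reduced homology, in degrees less than $n$.

This composite is simplicially homotopic to the inclusion, through the prism simplices
$$(hx_0,\dots,hx_i,x_i,\dots,x_p).$$
These simplices lie in $E_t^M(\omega)$, since for $a\le b$ we have $d(hx_a,hx_b)\le L^2r\le t$ and $d(hx_a,x_b)\le C+r\le t$. As $t$ is independent of $\omega$, Theorem 5.1 applies to $M$. This proves (2) and (3).

A monoid has FHT if and only if it is finitely presented and bi-$FP_3$ over $\mathbb Z$ [KO]. So (4) follows from (3) and Theorem 1. ∎

## 6. Proof of Theorem 3

### 6.1. Part (a)

Let $I$ be a two-sided ideal of a finitely generated monoid $M$, and let $\{1,\zeta\}$ be the group of order two. Let $M_I$ be the quotient of $M\times\{1,\zeta\}$ that identifies $x\zeta$ with $x$ exactly when $x\in I$. Take $\zeta$ as an additional generator. The projection $M_I\to M$ is onto and changes distances by at most $1$, so it is a quasi-isometry. If $M$ is finitely presented and $I=MwM$, then $M_I$ is finitely presented: add the relations saying that $\zeta$ is central, $\zeta^2=1$ and $w\zeta=w$.

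First take $M=\{a,b\}^*$. Let $I$ be generated by $\{ab^ia:i\in J\}$, where $J\subseteq\mathbb N$ is not recursively enumerable. Then $ab^ia\zeta=ab^ia$ if and only if $i\in J$. So $M_I$ is not recursively presented.

Next, by [BBMS], there is a finitely presented group $G$ with solvable word problem and a finitely presented subgroup $P\le G$ whose membership problem is unsolvable. Put $U=G\times P$, and define the monoid
$$M=\langle U,s,t\mid (p,1)\,t=t\,(1,p)\ \ (p\in P)\rangle.$$
It is finitely presented, since $p$ need only range over a finite monoid generating set of $P$. Working from right to left, we can effectively put any word in the form
$$u_0x_1u_1\cdots x_lu_l,\qquad x_i\in\{s,t\},\quad u_i\in U,\quad u_i\in G\times1\text{ if }x_i=t.$$
By the normal form theorem for HNN extensions, distinct such expressions are distinct in the group with the same presentation. So $M$ embeds in a group and has solvable word problem.

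Put $I=MstM$ and let $g\in G$. If $s(g,1)t=m\,st\,m'$, then counting $s$ and $t$ shows that $m,m'\in U$. Write $m'=(g',p)$. The right side has normal form $m\,s\,(p,1)\,t\,(g',1)$, so $g=p\in P$. Conversely, if $g\in P$ then $s(g,1)t=st(1,g)\in I$. Thus membership in $I$ is undecidable, and the finitely presented monoid $M_I$ has unsolvable word problem. ∎

### 6.2. Three rewriting systems

We use Squier's resolution [Sq, Theorems 3.1 and 3.2]. A reduced complete rewriting system for $M$, possibly infinite, gives an exact sequence of free right $\mathbb ZM$-modules
$$P_3\xrightarrow{\partial_3}P_2\xrightarrow{\partial_2}P_1\xrightarrow{\partial_1}\mathbb ZM\to\mathbb Z\to0.$$
The bases of $P_1$, $P_2$ and $P_3$ are the letters, the rules and the critical pairs. The maps have the following properties.

- We have $\partial_2[U\to V]=\Delta U-\Delta V$, where $\Delta(a_1\cdots a_l)=\sum_i[a_i]\,a_{i+1}\cdots a_l$.
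- Assign $[U\to V]\,Y$ to a rewriting step $XUY\to XVY$. Then $\partial_3$ of a critical pair is the difference of the sums along its two resolving reductions.
- If there is no chain of three successively overlapping left sides, then $\partial_3$ is injective.

There is a mirror-image statement for left modules.

Take the alphabet $A=\{t_1,t_2,u_1,u_2,v_1,v_2,p,c,w,x,y,z\}$. For $j=1,2$ consider the following families of rules, in which $b$ ranges over the two symbols $u,v$:
$$\begin{aligned}
\mathsf R_j&:\ v_jp^ic\to u_jp^ic\quad(i\ge0), &\qquad \mathsf T_j&:\ t_jb_j\to b_jp,\\
\mathsf W&:\ wzb_1\to zb_1p, & \mathsf Y_j&:\ yb_j\to xb_2.
\end{aligned}$$
Write $\mathsf R_{j,i}$ for the rule of $\mathsf R_j$ with exponent $i$. Define
$$K=\langle A\mid\mathsf R_1,\mathsf T_1,\mathsf T_2,\mathsf W\rangle,\qquad M_j=\langle A\mid\mathsf R_1,\mathsf R_2,\mathsf W,\mathsf Y_j\rangle.$$
Each family $\mathsf J$ other than $\mathsf R_1,\mathsf R_2$ consists of two rules of the form $\mathsf J_b:\alpha b_j\to\beta b_lp^e$, with $e\in\{0,1\}$.

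**Lemma 6.1.** *These three systems are reduced and complete, and define left cancellative monoids. Their critical pairs $(\mathsf J,i)$ come from the words $\alpha v_jp^ic$ for which both $\mathsf J$ and $\mathsf R_j$ are present. The map $\partial_3$ is injective, and*
$$\partial_3(\mathsf J,i)=[\mathsf R_{l,i+e}]-[\mathsf R_{j,i}]+([\mathsf J_v]-[\mathsf J_u])\,p^ic.\tag{5}$$

*Proof.* All right sides are irreducible, and no left side contains another. Each rule lowers the number of letters from $\{v_1,v_2,t_1,t_2,w,y\}$, so the systems terminate.

The stated words are the only overlaps. For each of them the family $\mathsf R_l$ is also present, and we have the reductions
$$\alpha v_jp^ic\to\beta v_lp^{i+e}c\to\beta u_lp^{i+e}c,\qquad
\alpha v_jp^ic\to\alpha u_jp^ic\to\beta u_lp^{i+e}c.$$
This proves completeness and (5). No proper suffix of $v_jp^ic$ begins a left side, so there are no triple overlaps.

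For cancellation, let $a$ be a letter and $X$ an irreducible word. If $aX$ is reducible, its only redex is at the start. Rewriting that redex gives an irreducible word. Indeed, the only possible new redex is $v_lp^{i+e}c$, produced by a rule $\mathsf J_v$, and then $X$ would already contain the redex $v_jp^ic$. The resulting word does not begin with $a$, and for fixed $a$ it determines $X$, by inspection of the rules. Hence left multiplication by $a$ is injective on normal forms. ∎

### 6.3. Part (b)

Let $M=K*\langle\gamma\rangle$, the monoid free product with an infinite cyclic group. Adding the rules $\gamma^{\pm1}\gamma^{\mp1}\to1$ gives a complete system for $M$. The argument of Lemma 6.1 shows that $M$ is left cancellative. It is finitely presented, because $\mathsf T_1$ gives $b_1p^i=t_1^ib_1$, so that $\mathsf R_1$ follows from $\mathsf T_1$ and $v_1c=u_1c$.

By Lemma 6.1, $H_3(K;\mathbb Z)=\ker(\partial_3\otimes_{\mathbb ZK}\mathbb Z)$. By (5), this kernel contains the independent elements
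$$(\mathsf T_1,i)-(\mathsf W,i)-(\mathsf T_1,0)+(\mathsf W,0)\qquad(i\ge1).$$
Since $K$ is a retract of $M$, the group $H_3(M;\mathbb Z)$ is not finitely generated. So $M$ is not left-$FP_3$.

Now put
$$N=\langle A\mid\mathsf T_1,\ \mathsf T_2,\ \mathsf W,\ v_2c=u_2c,\ zv_1c=zu_1c\rangle*\langle\gamma\rangle.$$
Orient the displayed relations as
$$t_1b_1\to b_1p,\quad b_2p\to t_2b_2,\quad zb_1p\to wzb_1,\quad v_2c\to u_2c,\quad zv_1c\to zu_1c.$$
The left sides have no overlaps or inclusions. Give $t_1$ weight $2$, give $p,v_1,v_2,\gamma^{\pm1}$ weight $1$, and give the other letters weight $0$. Every rule lowers the weight. Together with the cancellation rules for $\gamma$, this is a finite complete rewriting system for $N$.

We construct a bi-Lipschitz bijection between $M$ and $N$. It usually interchanges the indices $1$ and $2$. Directly after $zt_1^m$ it must preserve the index $1$, and we make room for this by a shift along $\langle\gamma\rangle$.

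**The bijection.** Both monoids are quotients of $\Sigma=A^**\langle\gamma\rangle$. An element of $\Sigma$ is uniquely a product of *syllables* $\gamma^ma$, with $m\in\mathbb Z$ and $a\in A$, followed by a power of $\gamma$. Call a product of syllables *active* if it ends in $zt_1^m$ for some $m\ge0$. Thus the empty product is inactive, and
$$X\gamma^ma\text{ is active}\iff a=z,\ \text{ or }X\text{ is active and }\gamma^ma=t_1.\tag{6}$$

If $a\in\{t_j,u_j,v_j\}$, the syllable $\gamma^ma$ has *address* $(m,j)$. Define two involutions of $\mathbb Z\times\{1,2\}$.

- The involution $\theta_0$ interchanges $(m,1)$ and $(m,2)$ for every $m$.
- The involution $\theta_1$ fixes $(0,1)$. It interchanges $(m,2)$ and $(m+1,1)$ for $m\ge0$, and interchanges $(m,1)$ and $(m,2)$ for $m<0$.

Define $\Phi:\Sigma\to\Sigma$ by changing each address by $\theta_1$ if the product of the preceding syllables is active, and by $\theta_0$ otherwise. Nothing else is changed. By (6) and induction, $X$ is active if and only if $\Phi(X)$ is active. Hence $\Phi$ is an involution.

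**Compatibility with the relations.** Consider a defining relation of either finite presentation, applied after a prefix $X\gamma^m$, where $X$ is a product of syllables. No side of a relation ends in $z$ or $t_1$. So $\Phi$ changes whatever follows the two sides in the same way. It remains to examine the sides themselves.

- Consider $t_jb_j=b_jp$. The first syllables of both sides receive the same new address $(m',j')$. If $X$ is active and $(m,j)=(0,1)$, neither side changes. Otherwise $j'=3-j$ and $X\gamma^mt_j$ is inactive, so the following $b_j$ becomes $b_{j'}$. In both cases we obtain a relation of $\mathsf T_{j'}$.
- The relations $\mathsf W$ and $zv_1c=zu_1c$ are unchanged, and they hold in both monoids.
- The relation $v_2c=u_2c$ of $N$ always becomes the relation $v_1c=u_1c$ of $M$.
- The relation $v_1c=u_1c$ of $M$ becomes $v_2c=u_2c$, unless $X$ is active and $m=0$. In that case it is unchanged and $\Phi(X)$ ends in some $zt_1^i$. In $N$ we have
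$$zt_1^iv_1c=zv_1p^ic=w^izv_1c=w^izu_1c=zu_1p^ic=zt_1^iu_1c.$$

So $\Phi$ induces mutually inverse bijections between $M$ and $N$. For $X\in\Sigma$ and $a\in A$ we have
$$\Phi(X\gamma^{\pm1})=\Phi(X)\gamma^{\pm1},\qquad\Phi(Xa)=\Phi(X)\gamma^\eta a'$$
for some $a'\in A$ and $|\eta|\le1$. Both bijections are therefore $2$-Lipschitz. ∎

### 6.4. Part (c)

Define an involution $\varphi$ of $A^*$ by making the changes $u_1\leftrightarrow u_2$ and $v_1\leftrightarrow v_2$ at every position immediately after a letter $y$. It preserves lengths and prefixes, so it is an automorphism of the Cayley graph of $A^*$.

No side of a rule ends in $y$. It follows that $\varphi$ takes applications of $\mathsf R_1\cup\mathsf R_2$ to applications of $\mathsf R_1\cup\mathsf R_2$, preserves applications of $\mathsf W$, and interchanges applications of $\mathsf Y_1$ and $\mathsf Y_2$. So it induces an isomorphism between the Cayley graphs of $M_1$ and $M_2$.

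For $M_2$, map $P_2$ onto the trivial module $\bigoplus_{i\ge0}\mathbb Z$. Send $[\mathsf R_{2,i}]$ to the $i$th basis vector, and send all other rules to zero. By (5), this map kills the image of $\partial_3$. Thus $\ker\partial_1\cong\operatorname{coker}\partial_3$ is not finitely generated. By the generalized Schanuel lemma, $M_2$ is not right-$FP_2$.

For $M_1$, formula (5) eliminates each generator $[\mathsf R_{1,i+1}]$ using $(\mathsf W,i)$, and each generator $[\mathsf R_{2,i}]$ using $(\mathsf Y_1,i)$. There are no other critical pairs. So $\operatorname{coker}\partial_3$ is free on five rules: $\mathsf R_{1,0}$, the two rules of $\mathsf W$, and the two rules of $\mathsf Y_1$.

Let $Z$ be the *left* Cayley graph of $M_1$, with a $2$-cell at each vertex for each of these five rules. It is built from finitely many free right $M_1$-cells. Its cellular chain complex is $\operatorname{coker}\partial_3\to P_1\to\mathbb ZM_1$, so $Z$ is acyclic.

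Every vertex is reachable from $1$. Hence $\pi_1(Z)$ is generated by loops formed from pairs of parallel directed paths starting at $1$, and is normally generated by the loops of all the rewriting rules.

Suppose that the loops of $\mathsf R_{j,i}$ are null-homotopic at every vertex, and let $(\mathsf J,i)$ be a critical pair involving this rule. The reductions in Lemma 6.1 show that the paths for $\beta v_lp^{i+e}c$ and $\beta u_lp^{i+e}c$ from any vertex are homotopic relative to their endpoints. Removing their common final segment $\beta$ shows that the loops of $\mathsf R_{l,i+e}$ are null-homotopic. By induction from $\mathsf R_{1,0}$, this holds for all rules. So $Z$ is simply connected, hence contractible, and $M_1$ is right-$F_\infty$. ∎

### 6.5. Part (d)

On the alphabet $\{a,b,c,d,e,f\}$, let $M$ and $N$ have the respective defining relations
$$M:\ aeac^2=bebd^2,\qquad\qquad N:\ aeac^2=bfbd^2.$$
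In each relation the two sides begin with different letters and end with different letters. So both monoids are cancellative by Adian's theorem [Ad]. Interchanging $e$ and $f$ immediately after each $b$ induces an isomorphism of their Cayley graphs, as in Section 6.4.

Oriented from left to right, each rule lowers the number of $a$'s and has no self-overlap. So in Squier's resolution $P_3=0$ and $P_2$ has rank one.

In the relation of $M$, the numbers of occurrences of each letter on the two sides agree modulo $2$. Hence $H_2(M;\mathbb Z/2)\ne0$, and both cohomological dimensions of $M$ equal $2$.

For $N$, the coefficients of $[a]$, $[e]$ and $[c]$ in the right-module map $\partial_2$ are
$$D_a=eac^2+c^2,\qquad D_e=ac^2,\qquad D_c=1+c.$$
They satisfy $D_a-eD_e+(1-c)D_c=1$, so $\partial_2$ splits. In the left-module version, $D_a=1+ae$ and $D_e=a$. Then $D_a-D_ee=1$, and again $\partial_2$ splits. Thus the augmentation ideal of $\mathbb ZN$ is projective on both sides. Since $H_1(N;\mathbb Z)\neq0$, both cohomological dimensions of $N$ equal $1$. ∎
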